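\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAs}{\mathcal{A}_{\mathrm{sep}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KKG}{\mathrm{KK}^{G}}
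\newcommand{\KKGs}{\mathrm{KK}^{G}_{\mathrm{sep}}}
\newcommand{\kk}{\mathrm{kk}}
\newcommand{\kkG}{\mathrm{kk}^{G}}
\newcommand{\kkGs}{\mathrm{kk}^{G}_{\mathrm{sep}}}
\newcommand{\KKth}{K\!K}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Coind}{\mathrm{Coind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ho}{\mathrm{ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\DeclareMathOperator*{\colim}{colim}

\title{A model structure on $G$-$C^{*}$-algebras\\ for equivariant $\mathrm{K\!K}$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a second countable locally compact group $G$ we construct a proper, stable, combinatorial model structure on the category of all $G$-$C^{*}$-algebras whose weak equivalences are the $\KKth^{G}$-equivalences. It presents the $\aleph_{1}$-Ind-completion of the stable $\infty$-category $\KKGs$. Earlier model categories for $\KKth$-theory required objects more general than $C^{*}$-algebras. We give explicit generating cofibrations, built from the Toeplitz algebra, and determine the fibrant objects. We deduce that coherent diagrams in $\KKth^{G}$-theory come from strict diagrams of algebras, and that coinduction has a right derived functor which is right adjoint to restriction. The construction also applies to arbitrary topological groups, to $E$-theory, and to $K$-theory.
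\end{abstract}

\tableofcontents

\section{Introduction and statements}

\subsection{A model category of \texorpdfstring{$G$-$C^{*}$}{G-C*}-algebras}

Let $G$ be a second countable locally compact group. We write $\cA$ for the category of possibly non-unital $C^{*}$-algebras with a point-norm continuous $G$-action and equivariant $*$-homomorphisms, and $\cAs$ for its full subcategory of separable algebras. Kasparov's groups $\KKth^{G}(A,B)$ \cite{Kas} are the morphism groups of an additive category $\KKG_{0}$ with the same objects as $\cAs$. Let
\[\kkGs\colon \cAs\to \KKGs\]
be the Dwyer--Kan localization at the morphisms which become invertible in $\KKG_{0}$.

For countable $G$, the main theorem of Bunke--Engel--Land \cite[Thm.~1.3]{BEL} says that $\KKGs$ is a stable $\infty$-category with homotopy category $\KKG_{0}$. The case of the trivial group is due to Land--Nikolaus \cite{LN}. The proofs use a category of fibrant objects in the manner of Uuye \cite{Uuye}, and non-separable algebras are treated afterwards by Kan extension. For the trivial group, Bunke--D\"unzinger \cite{BD26} recently showed that the extension to all $C^{*}$-algebras, with values in the $\aleph_{1}$-Ind-completion, is again a Dwyer--Kan localization.

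One would like these localizations to come from a Quillen model structure. The search for model structures on $C^{*}$-algebras is Problem~8.4 of \cite{Hovey}. For the homotopy equivalences no such structure exists \cite{AG}, \cite[Thm.~A.1]{Uuye}. The known model categories for $\KKth$-theory all have more general objects: locally multiplicatively convex algebras in Joachim--Johnson \cite{JJ} and, equivariantly, in Datta--Joachim \cite{DJ}, presheaves in {\O}stv{\ae}r \cite{Ost}, and pro-objects in Barnea--Joachim--Mahanta \cite{BJM}. We show that the category $\cA$ itself suffices.

For $D$ in $\cAs$ and $B$ in $\cA$ we set $\KKth^{G}(D,B):=\colim_{B'}\KKth^{G}(D,B')$, where $B'$ runs over the separable invariant subalgebras of $B$.

\begin{ddd}\label{def:equiv}
A morphism $f$ in $\cA$ is a $\KKth^{G}$-equivalence if $\KKth^{G}(D,f)$ is bijective for every $D$ in $\cAs$.
\end{ddd}

Let $\K$ be the algebra of compact operators on $\ell^{2}(\nat)$, with matrix units $e_{ij}$ for $i,j\ge 0$, and put $e:=e_{00}$. Let $\cT$ be the Toeplitz algebra generated by the unilateral shift, and let $\cT_{0}$ be the kernel of the character which sends the shift to $1$. These algebras carry the trivial action, and $\K\subseteq\cT_{0}$. For $D$ in $\cA$ we consider the corner inclusion
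\[\iota_{D}\colon D\to D\otimes\cT_{0}\,,\qquad d\mapsto d\otimes e\,.\]

\begin{theorem}\label{thm:main}
Let $G$ be a second countable locally compact group.
\begin{enumerate}
\item\label{main1} The category $\cA$ of all $G$-$C^{*}$-algebras has a proper, stable, combinatorial model structure whose weak equivalences are the $\KKth^{G}$-equivalences. Its cofibrations are generated by the morphisms $0\to D$ and $\iota_{D}$ for separable $D$.
\item\label{main2} The Dwyer--Kan localization of $\cA$ at the $\KKth^{G}$-equivalences is the functor
\[\cA\simeq\Ind_{\aleph_{1}}(\cAs)\xrightarrow{\Ind_{\aleph_{1}}(\kkGs)}\Ind_{\aleph_{1}}(\KKGs)\,.\]
\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec:universal}. To our knowledge Assertion~\ref{main1} is new already for the trivial group, in which case Assertion~\ref{main2} is the result of \cite{BD26} just mentioned.

The main step is Proposition~\ref{prop:cell}: for \emph{every} morphism $D\to B$, the amalgamated free product $B\sqcup_{D}(D\otimes\cT_{0})$ represents its cofibre. The Mayer--Vietoris theorems for amalgamated free products in \cite{Tho03}, \cite{FG}, \cite{Has} concern two inclusions and impose conditions such as the existence of conditional expectations. Here it is essential that nothing is assumed about $D\to B$.

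\subsection{Homological functors and arbitrary groups}

We deduce Theorem~\ref{thm:main} from a result which needs no hypothesis on the group. In this subsection $G$ is any topological group, and $\cA$ is defined as before. The abbreviation cpc stands for \emph{equivariant}, completely positive and contractive. An exact sequence in $\cA$ is semisplit if its quotient map has a cpc section. For the trivial group the next definition appears in \cite{BD26}.

\begin{ddd}\label{def:homological}
A functor $F\colon\cA\to\cD$ to a presentable stable $\infty$-category is homological if it has the following properties:
\begin{enumerate}
\item\label{H1} Homotopy invariance: $F$ inverts the inclusions $A\to C([0,1],A)$ of the constant functions.
\item\label{H2} $\K$-stability: $F$ inverts the corner inclusions $A\to A\otimes\K$.
\item\label{H3} Semiexactness: $F(0)\simeq0$, and $F$ sends semisplit exact sequences to fibre sequences.
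\item\label{H4} $F$ sends countable $c_{0}$-sums to coproducts.
\item\label{H5} $F$ preserves $\aleph_{1}$-filtered colimits.
\end{enumerate}
We call $F$ $\K^{G}$-stable if it inverts $A\otimes K(H)\to A\otimes K(H')$ for all $A$ and all equivariant isometric inclusions $H\to H'$ of non-zero $G$-Hilbert spaces.
\end{ddd}

Let $\lambda$ be the least infinite cardinal such that $G$ has a dense subset of cardinality at most $\lambda$. For $\nu\geq\lambda$ let $\cA_{\nu}$ be the full subcategory of algebras with a dense subset of cardinality at most $\nu$. If $G$ is second countable, then $\cA_{\lambda}=\cAs$. Choosing representatives of the isomorphism classes, we obtain a set
\[\cI:=\{0\to D\mid D\in\cA_{\lambda}\}\cup\{\iota_{D}\mid D\in\cA_{\lambda}\}\,.\]

\begin{theorem}\label{thm:general}
Let $G$ be a topological group, $F\colon\cA\to\cD$ a homological functor, and $W_{F}$ the class of morphisms inverted by $F$.
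\begin{enumerate}
\item\label{gen1} There is a proper combinatorial model structure on $\cA$ with weak equivalences $W_{F}$ and generating cofibrations $\cI$.
\item\label{gen2} The $\infty$-category $\cK_{F}:=\cA[W_{F}^{-1}]$ is presentable and stable, and the localization $L\colon\cA\to\cK_{F}$ is homological. The induced functor $\bar F\colon\cK_{F}\to\cD$ is conservative and preserves colimits.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{sec:model}. The following two results are proved in Section~\ref{sec:universal}.

\begin{theorem}\label{thm:universal}
For every topological group $G$ there is a $\K^{G}$-stable homological functor $\kkG\colon\cA\to\KKG$ which is initial among such functors, with respect to colimit-preserving functors between the targets. It is a Dwyer--Kan localization, so $\KKG$ is presented by the model structure of Theorem~\ref{thm:general} for $F=\kkG$. If $G$ is second countable and locally compact, then $\kkG$ is the functor in Theorem~\ref{thm:main}.\ref{main2}.
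\end{theorem}

\begin{kor}\label{kor:EK}\mbox{}
\begin{enumerate}
\item For countable $G$, the model structure of Theorem~\ref{thm:general} for the $E$-theory functor $\mathrm{e}^{G}\colon\cA\to\mathrm{E}^{G}$ of \cite{BD24} presents $\mathrm{E}^{G}$.
\item The category of $C^{*}$-algebras has a proper combinatorial model structure whose weak equivalences are the $K$-theory isomorphisms. It presents the $\infty$-category $\Mod(KU)$ of $KU$-modules.
\end{enumerate}
\end{kor}

\subsection{Fibrant algebras and change of groups}

Let $F$ be as in Theorem~\ref{thm:general}. We write $[A,B]$ for the group of morphisms $L(A)\to L(B)$ in $\ho(\cK_{F})$. In the situation of Theorem~\ref{thm:main} we have $[D,B]=\KKth^{G}(D,B)$ for separable $D$.

\begin{theorem}\label{thm:fibrant}
An object $B$ of $\cA$ is fibrant if and only if the following conditions hold for every $D$ in $\cA_{\lambda}$:
\begin{enumerate}
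\item\label{fib1} Every class in $[D,B]$ is represented by a morphism $D\to B$ in $\cA$.
\item\label{fib2} Every morphism $D\to B$ whose class vanishes extends along $\iota_{D}$ to $D\otimes\cT_{0}$.
\end{enumerate}
\end{theorem}

As in any model category, arbitrary products of fibrant algebras represent products in the localization. This complements the theorem of \cite{BD26} on countable products of stable algebras for the trivial group.

For a subgroup $H$ of a countable group $G$, restriction of algebras has the right adjoint $\Coind_{H}^{G}(B):=C_{b}(G,B)^{H}$. In \cite[Sec.~4]{BEL} this adjunction is shown to descend to $\KKth$-theory if the index is finite, and the case of infinite index is left open. In that case the functor has to be derived.

\begin{kor}\label{kor:coind}
Let $H$ be a subgroup of a countable group $G$. Then $(\Res^{G}_{H},\Coind_{H}^{G})$ is a Quillen adjunction for the model structures of Theorem~\ref{thm:main}. Thus the right adjoint of $\Res^{G}_{H}\colon\KKG\to\KK^{H}$ sends a fibrant algebra $B$ to $C_{b}(G,B)^{H}$. If the index is infinite, then $\Coind_{H}^{G}$ does not preserve all weak equivalences.
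\end{kor}

In the model category of \cite{DJ} every object is fibrant. This cannot be achieved with $C^{*}$-algebras.

\begin{prop}\label{prop:sharp}
Every model structure on the category of $C^{*}$-algebras whose weak equivalences are the $\KKth$-equivalences has non-fibrant objects and non-cofibrant objects.
\end{prop}

The results of this subsection are proved in Section~\ref{sec:fibrant}.

\subsection{Strictification of diagrams}

The localization statements above extend from objects to diagrams. Below, $W$ denotes the natural transformations which are objectwise inverted by $\kkG$.

\begin{theorem}\label{thm:diagrams}\mbox{}
\begin{enumerate}
\item\label{dia1} For every topological group $G$ and small category $I$, the functor
\[\Fun(I,\cA)[W^{-1}]\to\Fun(I,\KKG)\]
is an equivalence.
\item\label{dia2} If $G$ is second countable and locally compact, and $I$ has countably many morphisms, then also
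\[\Fun(I,\cAs)[W^{-1}]\to\Fun(I,\KKGs)\]
is an equivalence.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:diagrams}. Assertion~\ref{dia2} strengthens the separable theory of \cite{BEL}, although its proof passes through non-separable algebras. Such algebras are unavoidable in our model structure, since no non-zero separable algebra is fibrant (Remark~\ref{rem:nosep}). We do not know whether $\cAs$ has some other model structure with the same weak equivalences.

\section{Homological functors}\label{sec:homological}

Unless stated otherwise, $G$ is an arbitrary topological group. Subalgebras and ideals are closed and invariant. Every undecorated tensor product has a nuclear factor.

\begin{lem}\label{lem:presentable}
The category $\cA$ is cocomplete, and $\cA\simeq\Ind_{\nu^{+}}(\cA_{\nu})$ for every $\nu\ge\lambda$. In particular, $\cA$ is locally presentable.
\end{lem}
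\begin{proof}
The colimit of the underlying $C^{*}$-algebras of a diagram in $\cA$ inherits a $G$-action. The elements with continuous orbit map form a closed $*$-subalgebra which contains generators. Hence the action is continuous, and we obtain the colimit in $\cA$.

In a filtered colimit, the norm of an element coming from some stage is the infimum of its norms at later stages. If the diagram is $\aleph_{1}$-filtered, then this infimum is attained, and every Cauchy sequence of such elements comes from a Cauchy sequence at one stage. So $\aleph_{1}$-filtered colimits are formed on underlying sets.

Let $D$ be in $\cA_{\nu}$. Choose a dense subgroup $G_{0}$ of $G$ and a dense $G_{0}$-invariant $*$-algebra $D_{0}\subseteq D$ over $\mathbb{Q}(i)$, both of cardinality at most $\nu$. Morphisms $D\to A$ correspond to contractive $G_{0}$-equivariant homomorphisms $D_{0}\to A$ of $*$-algebras over $\mathbb{Q}(i)$. These are given by at most $\nu$ elements subject to at most $\nu$ conditions, and a condition which holds in a $\nu^{+}$-filtered colimit holds at some stage. Therefore $D$ is $\nu^{+}$-compact. Finally, at most $\nu$ elements of an algebra generate an invariant subalgebra in $\cA_{\nu}$, so every algebra is the $\nu^{+}$-filtered union of such subalgebras.
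\end{proof}

The first part of the next lemma follows \cite[Lem.~3.2]{BEL}.

\begin{lem}\label{lem:reduction}
Let $\nu\ge\lambda$, and let $F\colon\cA\to\cD$ be a functor to a presentable stable $\infty$-category which preserves $\nu^{+}$-filtered colimits.
\begin{enumerate}
\item\label{red1} Each of Conditions \ref{H1}--\ref{H4} of Definition~\ref{def:homological}, and also $\K^{G}$-stability, holds if it holds for algebras and Hilbert spaces of density at most $\nu$.
\item If $\nu^{\aleph_{0}}=\nu$, then Condition~\ref{H5} holds if it holds for diagrams in $\cA_{\nu}$ indexed by $\aleph_{1}$-directed posets of cardinality at most $\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Every instance of a condition in the first assertion is a $\nu^{+}$-filtered colimit of instances of the restricted size. Indeed, we exhaust the algebras and Hilbert spaces involved by invariant subobjects of density at most $\nu$. For a surjection $p\colon X\to Y$ with cpc section $s$ we use only the subalgebras $X'$ with $s(p(X'))\subseteq X'$. These are cofinal by a countable iteration, and $X'\to p(X')$ again has a cpc section.

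For the second assertion it suffices to treat diagrams indexed by an $\aleph_{1}$-directed poset $J$ \cite[5.3.1.18]{HTT}. If $|J|\le\nu$, then such a diagram is the $\nu^{+}$-filtered colimit of its subdiagrams with values in $\cA_{\nu}$, and we interchange colimits. In general, $\nu^{\aleph_{0}}=\nu$ implies that $J$ is the $\nu^{+}$-directed union of its $\aleph_{1}$-directed subsets $J'$ with $|J'|\le\nu$. Both in $\cA$ and in $\cD$, the colimit over $J$ is the colimit of the colimits over these $J'$.
\end{proof}

For the rest of this section and in Sections~\ref{sec:cells} and \ref{sec:model} we fix a homological functor $F$. It sends homotopic morphisms to equivalent ones. It also inverts the corner inclusion $A\to M_{2}(A)$, as one sees by composing with $M_{2}(A)\to M_{2}(A)\otimes\K\cong A\otimes\K$.

Put $S:=C_{0}(S^{1}\setminus\{1\})$. Toeplitz operators provide a cpc section for the exact sequence
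\begin{equation}\label{eq:toeplitz}
0\to D\otimes\K\to D\otimes\cT_{0}\xrightarrow{\sigma}D\otimes S\to0\,.
\end{equation}
By a theorem of Cuntz, every homotopy invariant, $\K$-stable and split exact functor from separable $C^{*}$-algebras to an additive category annihilates $\cT_{0}$; see \cite[Sec.~4]{Cun84}, or combine \cite{Hig} with $\KKth(\cT_{0},\cT_{0})=0$. Applying this to $F(D\otimes_{\max}-)$, with values in $\ho(\cD)$, we get
\begin{equation}\label{eq:contractible}
F(D\otimes\cT_{0})\simeq0\qquad\text{for every $D$ in $\cA$.}
\end{equation}

We call $p\colon X\to Y$ \emph{locally semisplit} if for every subalgebra $Y'\subseteq Y$ in $\cA_{\lambda}$ the inclusion has a cpc lift $Y'\to X$.

\begin{lem}\label{lem:local}
If $p$ is locally semisplit, then $F(\ker p)$ is the fibre of $F(p)$, and $F$ sends every pull-back square along $p$ to a cartesian square.
\end{lem}
\begin{proof}
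The sequence $0\to\ker p\to X\to Y\to0$ is the $\lambda^{+}$-filtered colimit of the semisplit exact sequences $0\to\ker p\to p^{-1}(Y')\to Y'\to0$. This gives the first assertion. The base change of $p$ along $f\colon Z\to Y$ is locally semisplit, with lifts of the form $z\mapsto(z,s(f(z)))$, and it has the same kernel. A square in $\cD$ which induces an equivalence on fibres is cartesian.
\end{proof}

A \emph{chain} is a diagram $(A_{\alpha})_{\alpha\le\gamma}$ indexed by ordinals such that $A_{\beta}$ is the colimit of $(A_{\alpha})_{\alpha<\beta}$ for every limit ordinal $\beta\le\gamma$. The countable step in the next proof is the mapping telescope argument of Meyer--Nest \cite[Prop.~2.6 and Lem.~2.7]{MN}.

\begin{lem}\label{lem:chain}
Let $(A_{\alpha})_{\alpha\le\gamma}$ be a chain in $\cA$ such that every $A_{\alpha}\to A_{\alpha+1}$ has a cpc left inverse. Then every $A_{\alpha}\to A_{\beta}$ has a cpc left inverse, and $(F(A_{\alpha}))_{\alpha\le\gamma}$ is a chain in $\cD$.
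\end{lem}
\begin{proof}
All structure maps are injective, and we regard them as inclusions. For fixed $\alpha$ we define compatible cpc retractions $A_{\beta}\to A_{\alpha}$ by recursion on $\beta$. At a successor we compose with the given left inverse, and at a limit we extend by continuity.

At a limit ordinal of uncountable cofinality the second assertion follows from Condition~\ref{H5}. At a limit ordinal of countable cofinality we pass to a cofinal sequence. So let $A$ be the closure of the union of $A_{0}\subseteq A_{1}\subseteq\dots$, with cpc retractions $r_{k}\colon A\to A_{k}$. Note that $r_{k}(a)\to a$ for all $a$ in $A$. We set
\[C:=\{f\in C([0,\infty],A)\mid f(0)=0\,,\ f([0,k+1])\subseteq A_{k}\text{ for all }k\in\nat\}\]
and let $C_{n}$ be the subalgebra of functions which are constant on $[n+1,\infty]$. All these algebras are contractible by the homotopy $f\mapsto f(\min(-,s))$, $s\in[0,\infty]$.

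Evaluation at $\infty$ gives maps $C\to A$ and $C_{n}\to A_{n}$, with kernels $N$ and $N_{n}$. Both have cpc sections. In the first case we send $a$ to the function with values $r_{k}(a)$ at $k+1$ and $a$ at $\infty$ which is affine between consecutive integers. In the second case we interpolate in the same way between the value $0$ on $[0,n]$ and the value $a$ on $[n+1,\infty]$. Hence $F(A)\simeq\Sigma F(N)$ and $F(A_{n})\simeq\Sigma F(N_{n})$, compatibly with the inclusions.

Evaluation at the positive integers gives compatible exact sequences
\[\xymatrix@R=1.3em{
0\ar[r]&\bigoplus_{k\le n}C_{0}((k,k+1),A_{k})\ar[r]\ar[d]&N_{n}\ar[r]\ar[d]&\bigoplus_{k<n}A_{k}\ar[r]\ar[d]&0\\
0\ar[r]&\bigoplus_{k\in\nat}C_{0}((k,k+1),A_{k})\ar[r]&N\ar[r]&\bigoplus_{k\in\nat}A_{k}\ar[r]&0
}\]
which are semisplit by affine interpolation. After applying $F$ and taking the colimit over $n$, the outer vertical maps become equivalences by Condition~\ref{H4}. Therefore $\colim_{n}F(N_{n})\simeq F(N)$, and hence $\colim_{n}F(A_{n})\simeq F(A)$.
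\end{proof}

\section{Attaching cells}\label{sec:cells}

In this section we show that $F$ preserves push-outs along the morphisms in $\cI$. The first step replaces a free amalgam by an orthogonal one. It is a relative version of the rotation by which Cuntz compares free products with direct sums \cite[Prop.~3.1]{Cun87}.

Let $E$ be in $\cA$, let $p$ be an invariant projection in its multiplier algebra, and let $\phi\colon pEp\to B$ be any morphism. We form the push-out
\[\xymatrix@R=1.5em{pEp\ar[r]\ar[d]_{\phi}&E\ar[d]^{\tau}\\ B\ar[r]^{\beta}&P}\]
in $\cA$. Let $N$ be the ideal of $P$ generated by the elements
\begin{equation}\label{eq:relations}
\beta(b)\,\tau((1-p)x)\,,\qquad b\in B\,,\ x\in E\,,
\end{equation}
and let $q\colon P\to Q:=P/N$ be the quotient map.

\begin{lem}\label{lem:rotation}
The morphism $F(q)$ is an equivalence.
\end{lem}
\begin{proof}
For $t$ in $[0,\pi/2]$ consider the column of invariant multipliers
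\[w_{t}:=\begin{pmatrix}p+\cos(t)(1-p)\\ \sin(t)(1-p)\end{pmatrix}.\]
We have $w_{t}^{*}w_{t}=1$, so $x\mapsto w_{t}xw_{t}^{*}$ is a homotopy of morphisms $E\to M_{2}(E)$. On $pEp$ it is constant and equal to $x\mapsto\diag(x,0)$. By the universal property of $P$ we get a homotopy $h_{t}\colon P\to M_{2}(P)$ with
\[h_{t}(\beta(b))=\diag(\beta(b),0)\,,\qquad h_{t}(\tau(x))=M_{2}(\tau)(w_{t}xw_{t}^{*})\,.\]
The morphism $h_{0}$ is the corner inclusion.

The image of \eqref{eq:relations} under $h_{t}$ has vanishing second row, and its first row is
\[\cos(t)\,\beta(b)\,\tau\big((1-p)\,xw_{t}^{*}\big)\,,\]
where $\tau$ is applied entrywise. Since $xw_{t}^{*}$ has entries in $E$, we conclude that $h_{t}(N)\subseteq M_{2}(N)$ for all $t$, and that $h_{\pi/2}(N)=0$.

Thus $h_{\pi/2}=s\circ q$ for a morphism $s\colon Q\to M_{2}(P)$, and $h_{t}$ descends to a homotopy from the corner inclusion of $Q$ to $M_{2}(q)\circ s$. So $F$ inverts $s\circ q$ and $M_{2}(q)\circ s$. It therefore inverts $s$, and hence $q$.
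\end{proof}

\begin{prop}\label{prop:cell}
Let $\phi\colon D\to B$ be any morphism in $\cA$. Then $F$ sends the push-out square
\begin{equation}\label{eq:cell}
\vcenter{\xymatrix@R=1.5em{D\ar[r]^-{\iota_{D}}\ar[d]_{\phi}&D\otimes\cT_{0}\ar[d]^{\tau}\\ B\ar[r]^{\beta}&P}}
\end{equation}
to a push-out square, and $\beta$ has a cpc left inverse.
\end{prop}
\begin{proof}
The morphisms $b\mapsto b\otimes e$ and $\phi\otimes\id$ define a morphism $\pi\colon P\to B\otimes\cT_{0}$. Followed by the compression to $B\otimes e\cong B$, it gives a cpc left inverse of $\beta$.

We apply Lemma~\ref{lem:rotation} to $E=D\otimes\cT_{0}$ and $p=1\otimes e$, for which $pEp=D\otimes e$. This allows us to replace $P$ by $Q$ in \eqref{eq:cell}. From now on $\beta$ and $\tau$ denote the maps to $Q$. The morphism $\pi$ annihilates the elements \eqref{eq:relations}, so it descends to $Q$. Let $J$ be the ideal of $Q$ generated by $\beta(B)$.

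\emph{Step 1: the quotient $Q/J$.} The map $D\otimes\cT_{0}\to Q/J$ is surjective. It annihilates $D\otimes e$, hence $D\otimes\K$, and therefore induces a surjection $D\otimes S\to Q/J$. The zero map on $B$ and the map $\sigma$ from \eqref{eq:toeplitz} together define a left inverse of this surjection, which is thus an isomorphism. We obtain a map of exact sequences
\begin{equation}\label{eq:ext}
\vcenter{\xymatrix@R=1.5em{
0\ar[r]&D\otimes\K\ar[r]\ar[d]&D\otimes\cT_{0}\ar[r]\ar[d]^{\tau}&D\otimes S\ar[r]\ar@{=}[d]&0\\
0\ar[r]&J\ar[r]&Q\ar[r]&D\otimes S\ar[r]&0\,.}}
\end{equation}
The upper row is semisplit, hence so is the lower one. Consequently $F$ sends the left square to a push-out square.

\emph{Step 2: the ideal $J$.} In $Q$ we have $\beta(b)\tau(x)=\beta(b)\tau(px)$ and, by taking adjoints, $\tau(x)\beta(b)=\tau(xp)\beta(b)$. Therefore
\[\beta(b)\tau(x)\beta(b')=\beta(b)\tau(pxp)\beta(b')\in\beta(B)\,.\]
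It follows that $\beta(B)Q\beta(B)\subseteq\beta(B)$, and that $J$ is the closed linear span of the elements
\begin{equation}\label{eq:words}
\beta(b)\,,\qquad\tau(xp)\beta(b)\,,\qquad\beta(b)\tau(px')\,,\qquad\tau(xp)\beta(b)\tau(px')\,.
\end{equation}

We claim that $\pi$ is injective on $J$. If $y$ is in $J\cap\ker\pi$, then $\beta(b)^{*}y^{*}y\beta(b)$ lies in $\beta(B)\cap\ker\pi=0$ for every $b$. So the ideal $J\cap\ker\pi$ annihilates $\beta(B)$. It then annihilates $J$ and must vanish.

We identify $J$ with $\pi(J)$. Since $Ep$ is the closed span of the spaces $D\otimes e_{i0}$, the list \eqref{eq:words} shows that $J$ is the closed span of the subspaces $B_{ij}\otimes e_{ij}$ of $B\otimes\K$, where
\[B_{00}=B\,,\qquad B_{i0}=[\phi(D)B]\,,\qquad B_{0j}=[B\phi(D)]\,,\qquad B_{ij}=[\phi(D)B\phi(D)]\]
for $i,j\ge1$. Here the brackets denote closed linear spans. For all $i,j\ge0$ we have
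\begin{equation}\label{eq:entries}
B_{ij}\subseteq B_{i0}\cap B_{0j}\subseteq B_{00}\,.
\end{equation}

\emph{Step 3: $F$ inverts $\beta\colon B\to J$.} Consider the morphisms
\[B\xrightarrow{\ \beta\ }J\xrightarrow{\ \pi\ }B\otimes\K\xrightarrow{\beta\otimes\id}J\otimes\K\,.\]
The composition of the first two is the corner inclusion. For $t$ in $[0,\pi/2]$ define isometries $v_{t}\colon\ell^{2}\to\ell^{2}\otimes\ell^{2}$ on the standard basis by
\[v_{t}\delta_{0}:=\delta_{0}\otimes\delta_{0}\,,\qquad v_{t}\delta_{i}:=\cos(t)\,\delta_{i}\otimes\delta_{0}+\sin(t)\,\delta_{0}\otimes\delta_{i}\quad(i\ge1)\,.\]
Conjugation by $1\otimes v_{t}$ sends $b\otimes e_{ij}$ to a linear combination of
\[b\otimes e_{ij}\otimes e_{00}\,,\quad b\otimes e_{i0}\otimes e_{0j}\,,\quad b\otimes e_{0j}\otimes e_{i0}\,,\quad b\otimes e_{00}\otimes e_{ij}\,.\]
By \eqref{eq:entries} it restricts to a homotopy of morphisms $J\to J\otimes\K$. This homotopy starts at the corner inclusion and ends at $(\beta\otimes\id)\circ\pi$. Thus $F$ inverts both compositions of two consecutive morphisms above, and hence all three morphisms.

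Finally, the square \eqref{eq:cell}, with $Q$ in place of $P$, is the composition
\[\xymatrix@R=1.5em{D\ar[r]\ar[d]_{\phi}&D\otimes\K\ar[r]\ar[d]&D\otimes\cT_{0}\ar[d]^{\tau}\\ B\ar[r]&J\ar[r]&Q\,.}\]
The functor $F$ inverts both horizontal maps in the left square, and it sends the right square to a push-out by Step~1. This proves the proposition.
\end{proof}

A \emph{cofibration} is a retract of a transfinite composition of push-outs of morphisms in $\cI$.

\begin{kor}\label{kor:flat}
Every cofibration has a cpc left inverse. The functor $F$ preserves push-outs along cofibrations, and it sends chains of cofibrations to chains.
\end{kor}
\begin{proof}
Call $i\colon A\to A'$ \emph{flat} if, for every $A\to B$, the map $B\to B\sqcup_{A}A'$ has a cpc left inverse and $F$ sends the push-out square to a push-out square. In view of Lemma~\ref{lem:chain} it suffices to show that cofibrations are flat.

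The morphism $\iota_{D}$ is flat by Proposition~\ref{prop:cell}. The push-out of $0\to D$ is the inclusion of $B$ into the free product $B*D$, which has a left inverse in $\cA$. Lemma~\ref{lem:rotation} with $E=D$ and $p=0$ gives $F(B*D)\simeq F(B\oplus D)\simeq F(B)\oplus F(D)$. So $0\to D$ is flat.

Push-outs of flat morphisms are flat by the pasting law for push-out squares. If $i$ is a retract of a flat morphism $C\to C'$, then the span $B\leftarrow A\to A'$ is a retract of the span $B\leftarrow C\to C'$ whose left leg is $C\to A\to B$. Passing to push-outs, we see that $i$ is flat.

Let $(A_{\alpha})_{\alpha\le\gamma}$ be a chain whose successor maps are flat, let $A_{0}\to B$ be given, and put $B_{\alpha}:=B\sqcup_{A_{0}}A_{\alpha}$. Lemma~\ref{lem:chain} applies to both chains. In particular $B\to B_{\gamma}$ has a cpc left inverse. Moreover
\[F(B)\sqcup_{F(A_{0})}F(A_{\alpha})\to F(B_{\alpha})\]
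is an equivalence by induction on $\alpha$: at successors we use flatness, and at limits we use that $F$ preserves both chains. So $A_{0}\to A_{\gamma}$ is flat.
\end{proof}

\section{The model structure}\label{sec:model}

We use the following theorem of J.~Smith; see \cite[Thm.~1.7 and Prop.~1.15]{Beke} or \cite[Prop.~2.2]{Barwick}.

\begin{theorem}\label{thm:smith}
Let $\cC$ be a locally presentable category, $\cI$ a set of morphisms, and $W$ a class of morphisms. Assume:
\begin{enumerate}
\item\label{S1} $W$ is closed under retracts, satisfies $2$-out-of-$3$, and spans an accessible, accessibly embedded subcategory of the arrow category of $\cC$.
\item\label{S2} Every morphism with the right lifting property against $\cI$ belongs to $W$.
\item\label{S3} The class of those cofibrations generated by $\cI$ which belong to $W$ is closed under push-outs and transfinite compositions.
\end{enumerate}
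Then $\cC$ has a combinatorial model structure with weak equivalences $W$ and generating cofibrations $\cI$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}.\ref{gen1}]
The category $\cA$ is locally presentable by Lemma~\ref{lem:presentable}. The class $W_{F}$ is closed under retracts and satisfies $2$-out-of-$3$. It is the pull-back of the subcategory of equivalences in $\Fun([1],\cD)$ along the accessible functor induced by $F$. So Assumption~\ref{S1} holds by \cite[5.4.6.6]{HTT}. Assumption~\ref{S3} follows from Corollary~\ref{kor:flat}.

To check Assumption~\ref{S2}, let $p\colon X\to Y$ have the right lifting property against $\cI$, and put $N:=\ker p$. Lifting against the morphisms $0\to D$ shows that $p$ is locally semisplit. By Lemma~\ref{lem:local} it suffices to show that $F(N)\simeq0$.

The category of objects of $\cA_{\lambda}$ over $N$ is $\lambda^{+}$-filtered with colimit $N$, and $F$ preserves this colimit. Given $D\to N$ in this category, we lift the zero map $D\otimes\cT_{0}\to Y$ and obtain an extension $D\otimes\cT_{0}\to N$. Thus every object maps to an object of the form $D\otimes\cT_{0}\to N$. The full subcategory of the latter is therefore cofinal. By \eqref{eq:contractible}, $F(N)$ is a colimit of zero objects. Theorem~\ref{thm:smith} now provides the model structure.

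It is left proper by Corollary~\ref{kor:flat}. For right properness, let $p\colon X\to Y$ be a fibration and $Y'\subseteq Y$ a subalgebra in $\cA_{\lambda}$. The morphism $0\to C_{0}((0,1],Y')$ belongs to $\cI$ and to $W_{F}$. So evaluation at $1$ lifts to a morphism $\psi\colon C_{0}((0,1],Y')\to X$, and $y\mapsto\psi(t\mapsto ty)$ is a cpc lift of the inclusion of $Y'$. Hence fibrations are locally semisplit. By Lemma~\ref{lem:local}, $F$ preserves pull-backs along fibrations, and this implies right properness.
\end{proof}

We recall from \cite[1.3.4.22--1.3.4.25]{HA} that the localization of a combinatorial model category is presentable, that homotopy limits and colimits represent its limits and colimits, and that localization commutes with forming categories of diagrams indexed by a small category.

\begin{proof}[Proof of Theorem~\ref{thm:general}.\ref{gen2}]
By these facts $\cK_{F}$ is presentable, and each of its morphisms is equivalent to one of the form $L(f)$. If $\bar F(L(f))\simeq F(f)$ is an equivalence, then $f$ is in $W_{F}$. So $\bar F$ is conservative.

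Every push-out in $\cK_{F}$ is represented by a push-out along a cofibration, and every pull-back by a pull-back along a fibration. As seen above, $F$ preserves both. Every coproduct in $\cK_{F}$ is represented by a coproduct of cofibrant objects. After well-ordering the index set, this is the end of a chain of partial coproducts whose successor maps are push-outs of cofibrations $0\to A$. So $F$ preserves it by Corollary~\ref{kor:flat}.

Thus $\bar F$ preserves colimits and finite limits. Being conservative, it also detects them. Since $\cK_{F}$ is pointed and $\cD$ is stable, it follows that $\cK_{F}$ is stable. It also follows that $L$ inherits all conditions of Definition~\ref{def:homological} from $F$.
\end{proof}

\section{The universal functor and Kasparov theory}\label{sec:universal}

\begin{prop}\label{prop:initial}
For every topological group $G$ there is an initial $\K^{G}$-stable homological functor $\kkG\colon\cA\to\KKG$, and it is a Dwyer--Kan localization.
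\end{prop}
\begin{proof}
Put $\nu:=\lambda^{\aleph_{0}}$ and $\mathcal{P}:=\Fun(\cA_{\nu}^{\op},\Sp)$. For presentable stable $\cD$, colimit-preserving functors $\mathcal{P}\to\cD$ correspond to functors $\cA_{\nu}\to\cD$. By Lemma~\ref{lem:presentable} these correspond to functors $\cA\to\cD$ which preserve $\nu^{+}$-filtered colimits. Under this correspondence, each instance of a condition in Definition~\ref{def:homological} says that a certain morphism of $\mathcal{P}$ is inverted. By Lemma~\ref{lem:reduction} a set of instances implies all of them. We define $\KKG$ as the Bousfield localization of $\mathcal{P}$ at all shifts of the morphisms in this set. The resulting functor $\kkG$ has the required universal property.

For the second assertion we compare universal properties, as is done in \cite{BD26} for the trivial group. Apply Theorem~\ref{thm:general} to $F=\kkG$. The localization $L$ is homological and inverts the same morphisms as $F$, so it is $\K^{G}$-stable. Hence there is a colimit-preserving functor $\Phi\colon\KKG\to\cK_{F}$ with $\Phi\circ F\simeq L$. From $\bar F\Phi F\simeq F$ and the universal property of $F$ we get $\bar F\Phi\simeq\id$. From $\Phi\bar FL\simeq L$ and the universal property of $L$ we get $\Phi\bar F\simeq\id$.
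\end{proof}

Assume now that $G$ is second countable and locally compact. We use the following classical facts about separable algebras.
\begin{enumerate}
\item[(K1)] Countable $c_{0}$-sums are coproducts in $\KKG_{0}$ \cite[Thm.~2.9]{Kas}.
\item[(K2)] For every $D$, the functor $\KKth^{G}_{*}(D,-)$ sends semisplit exact sequences to long exact sequences \cite[Sec.~7]{BS}, \cite[Sec.~2.3]{MN}.
\item[(K3)] The functor $\cAs\to\KKG_{0}$ is homotopy invariant, split exact, and $\K^{G}$-stable for separable Hilbert spaces. Every functor with these properties to an additive category factors uniquely through it by an additive functor \cite[Thm.~2.2]{Tho98}, \cite[Thm.~6.6]{Meyer}.
\end{enumerate}

For countable $G$ the next proposition is contained in \cite[Thms.~1.3--1.5]{BEL}. That it extends to the present generality is noted in \cite{DJ}, and we include the argument.

\begin{prop}\label{prop:separable}
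The $\infty$-category $\KKGs$ is stable and countably cocomplete, and $\ho(\KKGs)\simeq\KKG_{0}$. The functor $\kkGs$ preserves countable sums. It is initial, with respect to exact functors, among the homotopy invariant, $\K^{G}$-stable and semiexact functors from $\cAs$ to stable $\infty$-categories.
\end{prop}
\begin{proof}
Semisplit surjections are stable under base change, which does not change the kernel. By (K2), such a surjection is invertible in $\KKG_{0}$ if and only if its kernel is a zero object there. So $\cAs$ is a category of fibrant objects, with the semisplit surjections as fibrations and with path objects $C([0,1],A)$. By \cite[7.5.6 and 7.5.11]{Cis}, $\KKGs$ has finite limits, and left exact functors on it correspond to functors on $\cAs$ which invert the weak equivalences and preserve the terminal object and pull-backs along fibrations. In particular $\kkGs$ is semiexact.

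By (K3) and the theorem of Cuntz recalled before \eqref{eq:contractible}, $A\otimes\cT_{0}$ is a zero object in $\KKG_{0}$. The sequence \eqref{eq:toeplitz} and the cone sequence of $A$ therefore give natural equivalences
\[\kkGs(A)\simeq\kkGs(A\otimes\K)\simeq\Omega\,\kkGs(A\otimes S)\simeq\Omega^{2}\kkGs(A)\,.\]
Since $\kkGs$ is a localization, we get $\Omega^{2}\simeq\id$. So $\KKGs$ is stable.

Now (K3) provides a functor $\KKG_{0}\to\ho(\KKGs)$. The universal property of the localization provides a functor in the other direction, which preserves finite products. They are mutually inverse by the uniqueness in the two universal properties. Coproducts in a stable $\infty$-category are detected in the homotopy category, so (K1) gives the assertions on countable colimits and sums.

Finally, a homotopy invariant, $\K^{G}$-stable and semiexact functor to a stable $\infty$-category inverts the weak equivalences, by (K3) applied to the homotopy category of its target. It preserves pull-backs along fibrations, as one sees by comparing fibres. This gives the universal property.
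\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:universal}]
In view of Proposition~\ref{prop:initial} we may assume that $G$ is second countable and locally compact. By Proposition~\ref{prop:separable}, $\Ind_{\aleph_{1}}(\KKGs)$ is presentable and stable. For presentable stable $\cD$, the $\infty$-categories of the following functors are equivalent:
\begin{enumerate}
\item colimit-preserving functors $\Ind_{\aleph_{1}}(\KKGs)\to\cD$;
\item functors $\KKGs\to\cD$ which preserve countable colimits;
\item homotopy invariant, $\K^{G}$-stable, semiexact functors $\cAs\to\cD$ which preserve countable sums;
\item $\K^{G}$-stable homological functors $\cA\to\cD$.
\end{enumerate}
The three equivalences come from \cite[5.3.5.10 and 5.5.1.9]{HTT}, from Proposition~\ref{prop:separable}, and from Lemmas~\ref{lem:presentable} and \ref{lem:reduction}.\ref{red1} with $\nu=\aleph_{0}$, respectively. Hence $\Ind_{\aleph_{1}}(\kkGs)$ has the universal property of $\kkG$. This finishes the proof of Theorem~\ref{thm:universal}.

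The objects of $\KKGs$ are $\aleph_{1}$-compact generators of $\KKG$ and are closed under shifts. For separable $D$, compactness gives $\pi_{0}\Map(\kkG(D),\kkG(B))\cong\KKth^{G}(D,B)$. So $\kkG$ inverts precisely the morphisms of Definition~\ref{def:equiv}. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:general} and Proposition~\ref{prop:initial}.
\end{proof}

\begin{rem}
In \cite{BEL} the symbol $\KKG$ denotes the larger category $\Ind(\KKGs)$. Our $\KKG$ is its full subcategory of those exact functors $(\KKGs)^{\op}\to\Sp$ which send countable coproducts to products. This subcategory is closed under $\aleph_{1}$-filtered colimits, so the functor of \cite{BEL} is our $\kkG$ followed by the inclusion. In particular the two functors invert the same morphisms, and Theorem~\ref{thm:main} identifies the essential image of the former.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{kor:EK}]
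By \cite[Sec.~1.1]{BD24}, the functor $\mathrm{e}^{G}$ has a presentable target. It is initial among the homological functors which send all exact sequences to fibre sequences and invert the morphisms $f$ for which $f\otimes K(L^{2}(G)\otimes\ell^{2})$ is a homotopy equivalence. For $F=\mathrm{e}^{G}$, the functor $L$ inherits these properties because $\bar F$ detects equivalences and fibre sequences. As in the proof of Proposition~\ref{prop:initial} we conclude that $\bar F$ is an equivalence.

For the trivial group, the $K$-theory functor to $\Mod(KU)$ is homological. It is the composition of $\kk$ with a functor $\KK\to\Mod(KU)$ which has a fully faithful left adjoint \cite[Sec.~1]{BD26}. Both factors are Dwyer--Kan localizations, and every morphism in $\KK$ is equivalent to one of the form $\kk(f)$. So the composition is the localization at the $K$-theory isomorphisms, and we apply Theorem~\ref{thm:general}.
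\end{proof}

\section{Fibrant algebras}\label{sec:fibrant}

We return to an arbitrary topological group $G$ and a homological functor $F$.

\begin{lem}\label{lem:room}
Assume that $B$ satisfies Condition~\ref{fib2} of Theorem~\ref{thm:fibrant}, and let $B_{0}\subseteq B$ be a subalgebra in $\cA_{\lambda}$. Then there is a morphism $m\colon M_{2}(B_{0})\to B$ with $m(\diag(b,0))=b$ for all $b$ in $B_{0}$.
\end{lem}
\begin{proof}
The algebra $C:=C_{0}((0,1],B_{0})$ is contractible. Hence the evaluation $C\to B$ at $1$ extends to $C\otimes\cT_{0}$. We restrict the extension to $C\otimes M_{2}$, where $M_{2}\subseteq\K$ is spanned by the $e_{ij}$ with $i,j\le1$. The kernel of this restriction is an ideal containing $C_{0}((0,1),B_{0})\otimes e$, so it contains $C_{0}((0,1),B_{0})\otimes M_{2}$. The induced morphism on $B_{0}\otimes M_{2}$ is the desired $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibrant}]
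Let $B$ be fibrant. Condition~\ref{fib1} holds because $D$ is cofibrant. If the class of $f\colon D\to B$ vanishes, then $f$ is homotopic to $0$ in the sense of the model category. The zero map extends along the cofibration $\iota_{D}$, and hence so does $f$ by the homotopy extension property \cite[Prop.~7.3.10]{Hir}.

Conversely, assume that $B$ satisfies both conditions. We set $H(A):=\Hom_{\cA}(A,B)$ and $M(A):=\Map_{\cK_{F}}(L(A),L(B))$. For a cofibration $i\colon A\to A'$ consider the map of spaces
\[\theta_{i}\colon H(A')\to H(A)\times_{M(A)}M(A')\,.\]
We claim that $\theta_{i}$ is surjective on $\pi_{0}$. For a trivial cofibration $i$ this says that $H(A')\to H(A)$ is surjective. So the claim implies that $B$ is fibrant.

The functors $H$ and $M$ send push-outs along cofibrations and chains of cofibrations to limits; for $M$ this is Corollary~\ref{kor:flat} applied to $L$. Hence, if $i'$ is a push-out of $i$, then $\theta_{i'}$ is a base change of $\theta_{i}$. If $i$ is the composition of a chain $(A_{\alpha})_{\alpha\le\gamma}$ of cofibrations, then $\theta_{i}$ is the composition of the continuous tower of spaces $H(A_{\alpha})\times_{M(A_{\alpha})}M(A_{\gamma})$. The successor maps of this tower are base changes of the maps $\theta_{A_{\alpha}\to A_{\alpha+1}}$. Surjectivity on $\pi_{0}$ is preserved under base change, composition of continuous towers, and retracts. It therefore suffices to prove the claim for $i$ in $\cI$. For $0\to D$ it is Condition~\ref{fib1}.

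Let $i=\iota_{D}$. A component of the target of $\theta_{i}$ consists of a morphism $f\colon D\to B$ and a component $\xi$ of the fibre of $M(D\otimes\cT_{0})\to M(D)$ over $L(f)$. The existence of $\xi$ and \eqref{eq:contractible} imply that the class of $f$ vanishes. By Condition~\ref{fib2} there is an extension $g\colon D\otimes\cT_{0}\to B$ of $f$. We must modify $g$ so that it represents $\xi$.

The morphisms $\iota_{D}$ and $\sigma$ induce a cofibre sequence in the stable $\infty$-category $\cK_{F}$. So the set of components of the above fibre is a torsor under $[D\otimes S,B]$. More generally, two morphisms $g',g''\colon D\otimes\cT_{0}\to X$ which agree on $D$ have a difference class $d(g',g'')$ in $[D\otimes S,X]$. It is natural in $X$, and $d(h\sigma,0)=[h]$ for every $h\colon D\otimes S\to X$.

By Condition~\ref{fib1} there is a morphism $h\colon D\otimes S\to B$ representing the difference between $\xi$ and the component of $g$. Choose a subalgebra $B_{0}\subseteq B$ in $\cA_{\lambda}$ which contains the images of $g$ and $h$. Let $m'\colon B_{0}\oplus B_{0}\to B$ be the restriction to diagonal matrices of the morphism $m$ from Lemma~\ref{lem:room}. The morphisms $(g,h\sigma)$ and $(g,0)$ to $B_{0}\oplus B_{0}$ agree on $D$. Projecting to the two factors, we see that their difference class is $[(0,h)]$. Therefore $g':=m'\circ(g,h\sigma)$ extends $f$, and
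\[d(g',g)=[m'\circ(0,h)]=[h]\,,\]
where the last equality holds because the two corner inclusions of $B_{0}$ into $M_{2}(B_{0})$ are homotopic. So $g'$ represents $\xi$.
\end{proof}

\begin{rem}\label{rem:nosep}
A fibrant algebra $B$ in $\cA_{\lambda}$ is zero. Indeed, take $B_{0}=B$ in Lemma~\ref{lem:room}. The image under $m$ of the lower right corner annihilates $B$ and therefore vanishes. This corner generates $M_{2}(B)$ as an ideal, so $m=0$.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{kor:coind}]
The functor $\Res^{G}_{H}$ is a left adjoint and preserves the generating cofibrations. The composition $\kk^{H}\circ\Res^{G}_{H}$ is $\K^{G}$-stable and homological, so it factors through $\kkG$. Hence $\Res^{G}_{H}$ preserves weak equivalences and is left Quillen. The derived adjunction gives the description of the right adjoint.

The corner inclusion $\C\to\K$ is a $\KKth^{H}$-equivalence, and coinduction sends it to $\ell^{\infty}(G/H)\to\ell^{\infty}(G/H,\K)$. Classes in $K_{0}(\ell^{\infty}(G/H))$ have bounded rank functions. If $G/H$ is infinite, then $\ell^{\infty}(G/H,\K)$ contains a projection of unbounded rank. So the coinduced map is not surjective on $K_{0}$, and hence not a $\KKth^{G}$-equivalence.
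\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
By Theorem~\ref{thm:main}, such a model structure has homotopy category $\ho(\KK)$, in which $\C$ corepresents $K_{0}$. If all objects were fibrant, then products of algebras would represent products in $\ho(\KK)$. But $K_{0}(\ell^{\infty}(\nat))\to\prod_{\nat}\Z$ is not surjective. (That $\kk$ fails to preserve products is also observed in \cite{BD26}.)

Let $B$ be a fibrant replacement of $\C$, and let $V$ be a Hilbert space whose dimension exceeds the cardinality of $B$. The algebra $K(V)$ is simple, so every morphism $K(V)\to B$ is zero. On the other hand, $K(V)$ is weakly equivalent to $\C$, so $[K(V),B]\cong\Z$. Hence $K(V)$ is not cofibrant.
\end{proof}

\section{Diagrams of algebras}\label{sec:diagrams}

Theorem~\ref{thm:diagrams}.\ref{dia1} follows from Theorem~\ref{thm:universal} and \cite[1.3.4.25]{HA}. We now assume that $G$ is second countable and locally compact, and we take $F=\kkG$. The factorizations in the model category do not preserve separability, but the following weaker one does.

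\begin{lem}\label{lem:factor}
Every morphism $f\colon A\to B$ in $\cAs$ has a functorial factorization $A\to Z(f)\to B$ in $\cAs$ into a cofibration and a weak equivalence.
\end{lem}
\begin{proof}
Let $N$ be the kernel of the split surjection $(f,\id)\colon A*B\to B$. We set
\[Z(f):=(A*B)\sqcup_{N}(N\otimes\cT_{0})\,.\]
This algebra is separable, and $A\to Z(f)$ is a composition of push-outs of $0\to B$ and $\iota_{N}$. We define $Z(f)\to B$ by $(f,\id)$ on $A*B$ and by zero on $N\otimes\cT_{0}$. It is obtained by taking push-outs in the map of spans
\[(A*B\leftarrow N\to N\otimes\cT_{0})\longrightarrow(A*B\leftarrow N\to0)\,.\]
The functor $F$ inverts this map of spans by \eqref{eq:contractible}. It preserves the first push-out by Proposition~\ref{prop:cell} and the second by semiexactness.
\end{proof}

We will use Cisinski's approximation theorem \cite[Thm.~7.6.15]{Cis} in the following dual form. Let $\cC$ be a category of cofibrant objects, $\cE$ a finitely cocomplete $\infty$-category, and $\Phi\colon\cC\to\cE$ a functor which preserves the initial object and push-outs along cofibrations. Assume that $\Phi$ inverts precisely the weak equivalences, and that every morphism $\Phi(X)\to Y$ is equivalent under $\Phi(X)$ to the image of a morphism $X\to X'$. Then $\Phi$ is the Dwyer--Kan localization at the weak equivalences.

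\begin{proof}[Proof of Theorem~\ref{thm:diagrams}.\ref{dia2}]
We equip $\cC:=\Fun(I,\cAs)$ with the objectwise cofibrations and weak equivalences. By Corollary~\ref{kor:flat} and Lemma~\ref{lem:factor} it is a category of cofibrant objects. The functor $\Phi\colon\cC\to\Fun(I,\KKGs)$ preserves the initial object and push-outs along cofibrations, and it inverts precisely the weak equivalences. It remains to verify the last assumption of the approximation theorem.

Let $\Phi(X)\to Y$ be given. By Assertion~\ref{dia1}, the injective model structure on $\Fun(I,\cA)$ \cite[A.2.8.2]{HTT} presents $\Fun(I,\KKG)$. Since $X$ is cofibrant in this model structure, our morphism is represented by a morphism $X\to A$ in $\Fun(I,\cA)$ with $F\circ A\simeq Y$. We will factor it as $X\to X'\to A$, with $X'$ in $\cC$ and $X'\to A$ a weak equivalence.

For any morphism of diagrams $U\to A$ and $i$ in $I$, let $C_{U}(i)$ be the cofibre of $F(U(i))\to F(A(i))$. We construct a sequence of objectwise cofibrations $X=X_{0}\to X_{1}\to\cdots$ in $\cC$ over $A$ such that all maps $C_{X_{n}}(i)\to C_{X_{n+1}}(i)$ are zero.

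Assume that $X_{n}$ is constructed. Since $I$ is countable, $A$ is the $\aleph_{1}$-filtered union of its separable subdiagrams $U$ which contain the image of $X_{n}$. Hence $\colim_{U}C_{U}(i)\simeq0$. The object $C_{X_{n}}(i)$ belongs to $\KKGs$, because $F(X_{n}(i))$ and $Y(i)$ do. It is therefore $\aleph_{1}$-compact. So there is a $U$ such that $C_{X_{n}}(i)\to C_{U}(i)$ is zero, and we can choose one $U$ for the countably many $i$. We let $X_{n}\to X_{n+1}\to U$ be the objectwise factorization from Lemma~\ref{lem:factor}. Since $C_{X_{n+1}}(i)\simeq C_{U}(i)$, it has the required property.

The diagram $X':=\colim_{n}X_{n}$ has separable values. By Corollary~\ref{kor:flat} we have $C_{X'}(i)\simeq\colim_{n}C_{X_{n}}(i)$, and a sequential colimit along zero maps vanishes. Thus $X'\to A$ is a weak equivalence.
\end{proof}

\end{document}
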